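\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\logl}{L\textnormal{log} L}
\newcommand{\logp}[1]{L(\textnormal{log} L)^{#1}}
\newcommand{\pv}{\,\mathrm{p.v.}\!}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The finite Hilbert transform on $\logl$ via the circle]
{Inversion and optimal domain of the finite Hilbert transform on $\logl$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A15, 46E30; Secondary 42A50, 45E05.}
\keywords{Finite Hilbert transform, airfoil equation, Zygmund spaces, conjugate function.}

\begin{document}

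\begin{abstract}
Let $T$ be the finite Hilbert transform on $(-1,1)$. Curbera, Okada and Ricker
found all solutions in $\logl$ of the airfoil equation $T(f)=g$, showed that
solutions exist whenever $g\in\logp2$, and proved that $T\colon\logl\to L^1$
has no continuous extension to a larger Banach function space. We give a short
proof of these results. The substitution $x=\cos\theta$ turns both $T$ and its
inverting operator into conjugation on the circle, and the weight it introduces
leaves every space $\logp\alpha$ unchanged. The only theorem on singular
integrals that we assume is the existence of the conjugate function as a radial limit.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

For $f\in L^1:=L^1(-1,1)$, the finite Hilbert transform is defined by
$$
T(f)(t):=\frac1\pi\pv\int_{-1}^1\frac{f(x)}{x-t}\,dx,
\quad \text{a.e. } t\in(-1,1).
$$
The equation $T(f)=g$ is the airfoil equation of aerodynamics. Its solutions
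are expressed through the weight $w(x):=\sqrt{1-x^2}$ and the operator
$$
\widehat T(g):=-\frac1w\,T(wg),\quad g\in L^1.
$$
The $L^p$-theory, for $1<p<\infty$, goes back to S\"ohngen, \cite{sohngen},
and Tricomi, \cite[\S4.3]{tricomi}. For rearrangement invariant spaces with
non-trivial Boyd indices, see \cite{cor-inv}, \cite{cor-ext}.

The endpoint operator $T\colon\logl\to L^1$ was studied by Curbera, Okada and
Ricker in \cite{cor}; see also their survey \cite{cor-survey}. Their main result
has two parts. The first is \textit{inversion}, \cite[\S4]{cor}: if $g$ lies in the range
$T(\logl)$, then the solutions in $\logl$ of $T(f)=g$ are the functions
$\widehat T(g)+c/w$ with $c\in\C$, and this range contains $\logp2$. The second is
\textit{optimality}, \cite[Theorem 5.6]{cor}: the optimal domain of $T$ with values
in $L^1$ is $\logl$ itself. In \cite{cor} the first part is derived from new
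versions of the Parseval and Poincar\'e-Bertrand formulae, bounds for the
$L^p$-norms of $T$ and $\widehat T$ as $p\to1$, and two extrapolation theorems.
The second uses a theorem of Stein, \cite{stein}, and the theory of optimal
domains begun in \cite{cor-inv}. We prove both parts without these tools.

The method is to replace $f(x)$ by $f(\cos\theta)\sin\theta$. This substitution is old.
Schr\"oder, \cite{schroder}, and Sunouchi, \cite{sunouchi}, already treated the
airfoil equation with conjugate functions, and Coifman and Steinerberger,
\cite{coifman-steinerberger}, used the substitution to find the kernel of $T$ in a
weighted $L^2$-space. For $p>1$ it has the drawback of changing $L^p$ into a
weighted space. Our simplification comes from the observation that
\textit{no weight is needed for the spaces $\logp\alpha$}: it appears only inside the
logarithm, where it can be removed (Lemma \ref{l-3-2}). Both parts of the result
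then become statements about unweighted conjugate functions.

Section \ref{S2} contains the three classical facts on conjugate functions that
are required. We prove them in full, so that no difficulty is passed on to the
literature. Section \ref{S3} deals with the substitution. Inversion is
Theorem \ref{t-4-3} and optimality is Theorem \ref{t-5-2}. The extended Parseval
and Poincar\'e-Bertrand formulae of \cite[\S3]{cor} are neither needed nor reproved.

\section{Preliminaries}\label{S2}

Functions are complex valued, and $L^0$ is the space of measurable functions on
$(-1,1)$. A \textit{Banach function space} (B.f.s.) is a Banach space
$Y\subseteq L^0$ in which $|h|\le|f|$ and $f\in Y$ imply $h\in Y$ and
$\|h\|_Y\le\|f\|_Y$. The interval $(-1,1)$ carries Lebesgue measure and the circle
$\T$ carries $dm:=d\theta/2\pi$.

For $\alpha\ge0$ let $\varphi_\alpha(s):=s\log^\alpha(e+s)$, an increasing convex
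function on $[0,\infty)$. On either measure space put
$\rho_\alpha(f):=\int\varphi_\alpha(|f|)$. The space $\logp\alpha$ consists of
those $f\in L^0$ with $\rho_\alpha(f)<\infty$; it is $L^1$ for $\alpha=0$ and
$\logl$ for $\alpha=1$. We use the norm
$\|f\|_{\logp\alpha}:=\inf\{k>0:\rho_\alpha(f/k)\le1\}$, which is equivalent to
the one in \cite{cor}; see \cite[\S I.1 and \S IV.6]{bennett-sharpley}.
By convexity,
\begin{equation}\label{eq-2-1}
\|f\|_{\logp\alpha}\le\max\{1,\rho_\alpha(f)\}.
\end{equation}
The letter $C$ denotes constants which depend at most on the exponent of the logarithm.

For $u\in L^1(\T)$, the conjugate function and the Herglotz integral of $u$ are
\begin{align*}
Q(u)(\theta)&:=\pv\int_\T u(s)\cot\frac{\theta-s}2\,dm(s),\\
\Phi_u(z)&:=\int_\T\frac{e^{is}+z}{e^{is}-z}\,u(s)\,dm(s),\quad |z|<1.
\end{align*}
Note that $Q(1)=0$ and $\Phi_u(0)=\int u\,dm$. If $u$ is real, then $\re\Phi_u$ is
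its Poisson integral. We assume the following theorem; see
\cite[Ch.\ III, \S7 and Ch.\ VII, \S1]{zygmund}.

\begin{theorem}[Fatou, Privalov]\label{t-2-1}
Let $u\in L^1(\T)$ be real. For a.e.\ $\theta$, the principal value $Q(u)(\theta)$
exists, is finite, and
$\lim_{r\to1^-}\Phi_u(re^{i\theta})=u(\theta)+iQ(u)(\theta)$.
\end{theorem}

If a bounded analytic function has radial limits a.e., then it is the Poisson integral of these
limits, by dominated convergence. We apply this to functions built from
$\lambda/(\lambda+\Phi_u)$, using that
\begin{equation}\label{eq-2-2}
|\lambda+\Phi_u|\ge\max\{\lambda,|\Phi_u|\},\quad u\ge0,\ \lambda>0,
\end{equation}
because $\re\Phi_u\ge0$.

The next result is classical: (i) is a theorem of M.~Riesz, (ii) of Zygmund, and
(iii) of Smirnov and Titchmarsh; cf.\ \cite[Ch.\ VII]{zygmund}. The device of
averaging a M\"obius image of $\Phi_u$ is borrowed from the Carleson--Katznelson
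proof of Kolmogorov's weak type inequality; see \cite[Ch.\ V]{koosis}. The damping
factor used for (iii) is also standard.

\begin{proposition}\label{p-2-2}
Let $u\in L^1(\T)$, and put $v:=Q(u)$ and $a:=\int u\,dm$.
\begin{itemize}
\item[(i)] If $u\ge0$, then
$\displaystyle\int u\log(1+u)\,dm\le a\log(1+a)+\frac\pi2\int|v|\,dm$.
\item[(ii)] For each $\beta\ge0$ we have $\rho_\beta(v)\le C(1+\rho_{\beta+1}(u))$.
\item[(iii)] If $v\in L^1(\T)$, then $Q(v)=a-u$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $u\ge0$, and let $\lambda>0$. The mean value property of the
bounded function $\lambda/(\lambda+\Phi_u)$ gives
$$
\frac\lambda{\lambda+a}=\int\re\frac\lambda{\lambda+u+iv}\,dm
=\int\Big(\frac\lambda{\lambda+u}-K_\lambda\Big)dm,
$$
where
$$
K_\lambda:=\frac\lambda{\lambda+u}\cdot\frac{v^2}{(\lambda+u)^2+v^2}.
$$
The function $\psi_\lambda(s):=s^2/(\lambda(\lambda+s))$ differs from
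$\lambda/(\lambda+s)$ by the affine function $s/\lambda-1$. Hence
\begin{equation}\label{eq-2-3}
\int\psi_\lambda(u)\,dm=\psi_\lambda(a)+\int K_\lambda\,dm.
\end{equation}

(i) Integrate \eqref{eq-2-3} over $\lambda\in(1,\infty)$, noting that
$$
\int_1^\infty\psi_\lambda(s)\,d\lambda=s\log(1+s),\qquad
\int_1^\infty K_\lambda\,d\lambda\le\int_0^\infty\frac{v^2\,d\lambda}{\lambda^2+v^2}
=\frac\pi2|v|.
$$

(ii) Split $u$ into the positive and negative parts of $\re u$ and $\im u$. Since
$\varphi_\beta(4s)\le C\varphi_\beta(s)$, we may assume that $u\ge0$. At a point where
$|v|>\lambda$, either $u>\lambda$ and then $\psi_\lambda(u)\ge1/2$, or $u\le\lambda$
and then $K_\lambda\ge1/10$. So \eqref{eq-2-3} gives
$m(\{|v|>\lambda\})\le12\int\psi_\lambda(u)\,dm$. As
$\varphi_\beta'(\lambda)\le(1+\beta)\log^\beta(e+\lambda)$, it follows that
\begin{align*}
\rho_\beta(v)&\le\varphi_\beta(1)+\int_1^\infty\varphi_\beta'(\lambda)\,m(\{|v|>\lambda\})\,d\lambda\\
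&\le C+C\int\!\int_1^\infty\log^\beta(e+\lambda)\,\psi_\lambda(u)\,d\lambda\,dm.
\end{align*}
Put $r:=e+u$. Since $\psi_\lambda(u)\le\min\{u/\lambda,u^2/\lambda^2\}$, the inner
integral is at most
$$
u\log^\beta(e+r)\int_1^r\frac{d\lambda}\lambda
+\frac{u^2}r\int_1^\infty\frac{\log^\beta(e+rt)}{t^2}\,dt
\le Cu\log^{\beta+1}r=C\varphi_{\beta+1}(u),
$$
where we used $\log(e+rt)\le(1+\log(1+t))\log r$.

(iii) The kernel of $Q$ is real, so we may assume that $u$ is real. Then
$\Phi_u=\Phi_{u^+}-\Phi_{u^-}$. Let
$$
M_\lambda:=\frac\lambda{\lambda+\Phi_{u^+}}\cdot\frac\lambda{\lambda+\Phi_{u^-}}.
$$
By \eqref{eq-2-2} we have $|M_\lambda|\le1$ and $|M_\lambda\Phi_u|\le2\lambda$.
Thus $M_\lambda\Phi_u$ is the Poisson integral of its boundary function
$M_\lambda\cdot(u+iv)$. As $\lambda\to\infty$, we have $M_\lambda\to1$ in the disc
and a.e.\ on $\T$. Since $u+iv\in L^1(\T)$, dominated convergence shows that $\Phi_u$
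is the Poisson integral of $u+iv$. Therefore $\Phi_v$ and $i(a-\Phi_u)$ have the same
real part. Both are real at $0$, so they coincide. Taking imaginary parts of the
radial limits gives $Q(v)=a-u$.
\end{proof}

\section{Transference to the circle}\label{S3}

With each $f\in L^0$ we associate an even and an odd function on $\T$, namely
$$
U(f)(\theta):=f(\cos\theta)\,|\sin\theta|,\qquad V(f)(\theta):=f(\cos\theta)\sin\theta.
$$
The linear maps $U$ and $V$ are injective, and $U(1/w)=1$. For $f\in L^1$,
\begin{equation}\label{eq-3-1}
\int U(f)\,dm=\frac1\pi\int_{-1}^1f,\qquad\int V(f)\,dm=0,
\end{equation}
and both $U(f)$ and $V(f)$ have norm $\|f\|_{L^1}/\pi$ in $L^1(\T)$.
The first lemma is the classical change of variables.

\begin{lemma}\label{l-3-1}
On $L^1$ we have $QU=VT$ and $QV=-U\widehat T$.
\end{lemma}

\begin{proof}
Since $Q$ interchanges even and odd functions, it suffices to consider
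$\theta\in(0,\pi)$. Put $t:=\cos\theta$. We have
\begin{align*}
\cot\frac{\theta-s}2+\cot\frac{\theta+s}2&=\frac{2\sin\theta}{\cos s-t},\\
\cot\frac{\theta-s}2-\cot\frac{\theta+s}2&=\frac{2\sin s}{\cos s-t}.
\end{align*}
For $f\in L^1$, combining the contributions of $s$ and $-s$ and setting $x=\cos s$
therefore gives
\begin{align*}
Q(U(f))(\theta)&=\frac{\sin\theta}\pi\pv\int_0^\pi\frac{f(\cos s)\sin s}{\cos s-t}\,ds
=T(f)(t)\sin\theta,\\
Q(V(f))(\theta)&=\frac1\pi\pv\int_0^\pi\frac{f(\cos s)\sin^2s}{\cos s-t}\,ds
=T(wf)(t)=-\widehat T(f)(t)\sin\theta.
\end{align*}

It remains to check that the principal values correspond. The deleted arc
$|s-\theta|<\varepsilon$ becomes an interval $(t-\varepsilon_1,t+\varepsilon_2)$
with $\varepsilon_j/\varepsilon\to\sin\theta$. Let $G$ be a primitive of $|f|$.
Replacing $\varepsilon_2$ by $\varepsilon_1$ changes either integral by at most
$|G(t+\varepsilon_2)-G(t+\varepsilon_1)|/\min\{\varepsilon_1,\varepsilon_2\}$.
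This tends to $0$ whenever $G$ is differentiable at $t$, hence for a.e.\ $t$.
\end{proof}

The second lemma says that $U$ and $V$ respect every Zygmund space. Observe that
$\rho_\alpha(U(f))=\rho_\alpha(V(f))$.

\begin{lemma}\label{l-3-2}
For $\alpha\ge0$ and $f\in L^0$,
$$
\pi\rho_\alpha(U(f))\le\rho_\alpha(f)\le3^\alpha\pi\rho_\alpha(U(f))+C.
$$
\end{lemma}

\begin{proof}
The substitution $x=\cos\theta$ gives
$$
\pi\rho_\alpha(U(f))=\int_{-1}^1|f|\log^\alpha(e+w|f|),
$$
and the first inequality follows from $w\le1$. Where $|f|\ge w^{-3/2}$ we have
$|f|\le(w|f|)^3$, and so $\log(e+|f|)\le3\log(e+w|f|)$. Elsewhere
$\varphi_\alpha(|f|)\le\varphi_\alpha(w^{-3/2})$, and this fixed function is
integrable because $w(x)^{-3/2}=(1-x^2)^{-3/4}$.
\end{proof}

\section{Inversion of $T$ on $\logl$}\label{S4}

We first transfer parts (ii) and (iii) of Proposition \ref{p-2-2} to the interval.

\begin{proposition}\label{p-4-1}
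For each $\beta\ge0$, both $T$ and $\widehat T$ are bounded from
$\logp{\beta+1}$ into $\logp\beta$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l-3-1} and \ref{l-3-2} and Proposition \ref{p-2-2}(ii),
\begin{align*}
\rho_\beta(T(f))&\le C\big(1+\rho_\beta(Q(U(f)))\big)\\
&\le C\big(1+\rho_{\beta+1}(U(f))\big)\le C\big(1+\rho_{\beta+1}(f)\big).
\end{align*}
In view of \eqref{eq-2-1}, $T$ is bounded on the unit ball of $\logp{\beta+1}$.
For $\widehat T$, replace $U$ by $V$.
\end{proof}

\begin{proposition}\label{p-4-2}
Let $f,g\in L^1$. Then $T(f)=g$ if and only if $f=\widehat T(g)+c/w$ for some
$c\in\C$. In this case $c=\frac1\pi\int_{-1}^1f$.
\end{proposition}

\begin{proof}
The functions $u:=U(f)$ and $v:=V(g)$ belong to $L^1(\T)$. By Lemma \ref{l-3-1},
the two equations in the statement are equivalent to $Q(u)=v$ and $Q(v)=c-u$,
respectively. By Proposition \ref{p-2-2}(iii) and \eqref{eq-3-1}, the first implies
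the second with the stated value of $c$. Conversely, suppose that $Q(v)=c-u$. Then
Proposition \ref{p-2-2}(iii) applies to $v$, which has mean zero, and gives
$Q(c-u)=-v$. That is, $Q(u)=v$.
\end{proof}

The inversion theorem of \cite{cor} follows at once.

\begin{theorem}\label{t-4-3}
The range of the bounded operator $T\colon\logl\to L^1$ satisfies
$$
\logp2\subseteq T(\logl)=\big\{g\in L^1:\widehat T(g)\in\logl\big\}.
$$
For each $g$ in this range, the solutions $f\in\logl$ of $T(f)=g$ are exactly the functions
$$
f(x)=\frac{-1}{\sqrt{1-x^2}}\,T\big(\sqrt{1-t^2}\,g(t)\big)(x)+\frac c{\sqrt{1-x^2}},
\quad c\in\C.
$$
\end{theorem}

\begin{proof}
Let $g\in L^1$. Since $1/w\in\logl$, the functions $\widehat T(g)+c/w$ all belong to
$\logl$ if $\widehat T(g)$ does, and otherwise none of them does. So Proposition
\ref{p-4-2} yields both the range and the set of solutions. The boundedness of $T$
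and the inclusion of $\logp2$ follow from Proposition \ref{p-4-1}, with $\beta=0$ for
$T$ and $\beta=1$ for $\widehat T$.
\end{proof}

\begin{remark}\label{r-4-4}
The description of the range in \cite[\S4]{cor} includes the further condition
$T(\widehat T(g))=g$. Theorem \ref{t-4-3} shows that this condition is automatic.
\end{remark}

\section{The optimal domain of $T$}\label{S5}

Following \cite{cor}, let $[T,L^1]$ be the set of all $f\in L^1$ such that
$T(h)\in L^1$ whenever $|h|\le|f|$, and put
$$
\|f\|_{[T,L^1]}:=\sup_{|h|\le|f|}\|T(h)\|_{L^1}.
$$
To identify this space we transfer part (i) of Proposition \ref{p-2-2}.

\begin{proposition}\label{p-5-1}
If $0\le f\in L^1$ and $T(f)\in L^1$, then $f\in\logl$ and
$$
\|f\|_{\logl}\le C\big(\|f\|_{L^1}+\|T(f)\|_{L^1}\big).
$$
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\|f\|_{L^1}+\|T(f)\|_{L^1}=1$. Then
$u:=U(f)\ge0$ and $Q(u)=V(T(f))$ both have norm at most $1$ in $L^1(\T)$. Since
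$\varphi_1(s)\le s+s\log(1+s)$, Proposition \ref{p-2-2}(i) gives $\rho_1(u)\le C$.
Now apply Lemma \ref{l-3-2} and \eqref{eq-2-1}.
\end{proof}

\begin{theorem}\label{t-5-2}
We have $[T,L^1]=\logl$, with equivalent norms. Moreover, if $Y\supseteq\logl$ is a
B.f.s.\ to which $T\colon\logl\to L^1$ has a continuous, $L^1$-valued linear
extension, then $Y=\logl$.
\end{theorem}

\begin{proof}
If $f\in\logl$ and $|h|\le|f|$, then $\|T(h)\|_{L^1}\le C\|f\|_{\logl}$ by
Proposition \ref{p-4-1}. So $f\in[T,L^1]$ and $\|f\|_{[T,L^1]}\le C\|f\|_{\logl}$.

Conversely, let $f\in[T,L^1]$ and $h:=|f|\chi_{(0,1)}$. For $t\in(-1,0)$,
$$
T(h)(t)=\frac1\pi\int_0^1\frac{h(x)}{x-t}\,dx\ge\frac1{2\pi}\|h\|_{L^1}.
$$
Hence $\|h\|_{L^1}\le2\pi\|T(h)\|_{L^1}$. By Proposition \ref{p-5-1}, $h\in\logl$ and
$\|h\|_{\logl}\le C\|T(h)\|_{L^1}\le C\|f\|_{[T,L^1]}$. By symmetry the same holds for
$|f|\chi_{(-1,0)}$. Thus $f\in\logl$ and
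\begin{equation}\label{eq-5-1}
\|f\|_{\logl}\le C\|f\|_{[T,L^1]}.
\end{equation}

Finally, let $S\colon Y\to L^1$ be a continuous linear extension of $T$. Given
$f\in Y$, put $f_n:=\min\{|f|,n\}$. If $|h|\le f_n$, then $h$ is bounded, and so
$\|T(h)\|_{L^1}=\|S(h)\|_{L^1}\le\|S\|\,\|f\|_Y$. By \eqref{eq-5-1},
$\|f_n\|_{\logl}\le C\|S\|\,\|f\|_Y$ for all $n$. Monotone convergence gives $f\in\logl$.
\end{proof}

\begin{remark}\label{r-5-3}
The optimal domain is also described in \cite{cor} as the set of $f\in L^1$ with
$T(f\chi_A)\in L^1$ for every Borel set $A$. Every $f\in\logl$ has this property.
Conversely, if $f$ has it, take $A:=\{\re f>0\}$. Then
$T((\re f)^+)=\re T(f\chi_A)\in L^1$, and so $(\re f)^+\in\logl$ by Proposition
\ref{p-5-1}. The same argument applies to $(\re f)^-$ and $(\im f)^\pm$. Hence $f\in\logl$.
\end{remark}

\end{document}
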